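\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dist}{\mathrm{dist}}

\title{Singular moment maps and the unitarity\\ of the Guillemin--Sternberg map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Consider a compact connected K\"ahler manifold $(M,\Omega)$ of complex dimension $n$, prequantized by a Hermitian holomorphic line bundle $L$ of curvature $-2\pi i\Omega$. Suppose that a compact connected Lie group $G$ acts holomorphically on the pair $(M,L)$ and preserves the metric of $L$. The action determines a moment map $\Phi:M\to\g^*$, and we set
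$$Z=\Phi^{-1}(0),\qquad M_0=Z/G.$$
We assume that $Z$ is not empty. We do not assume that $0$ is a regular value.

By a theorem of Guillemin and Sternberg \cite{gs}, extended to singular quotients by Sjamaar \cite{sj}, restriction to $Z$ identifies $H^0(M,L^{\otimes k})^G$ with the space of holomorphic sections of the corresponding sheaf on $M_0$. Both sides are Hilbert spaces, and a quantum theory depends on its inner product. So one wants to know how far this identification is from being unitary as $k\to+\infty$.

The analytic starting point is Paoletti's study of equivariant Szeg\"o kernels \cite{p1}. When $G$ acts freely on $Z$, he showed that the local size of an isotypic linear series $H^0(M,L^{\otimes k})_\omega$ is of order $k^{n-\dim G/2}$ on $Z$ and negligible elsewhere. For regular values the question was then settled in \cite{p2}, \cite{ch}, \cite{hk}, \cite{mz}: the map is asymptotically unitary, provided the measure on $M_0$ is weighted by the volume of the orbits. Hall and Kirwin \cite{hk} showed that the half-form correction supplies exactly this weight.

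Here we answer the question for singular values. The map and its inverse are always bounded uniformly in $k$, and we determine the limit of its singular values. If there is a stable point, asymptotic unitarity turns out to be \emph{equivalent} to the regularity of $0$. Nevertheless, the unitary part of the map always identifies the two quantizations of every invariant observable in the limit.

We need some notation. By \cite{sl}, $Z$ has an open dense stratum $Z^\circ$ of constant orbit type. The quotient $Z^\circ/G$ is a symplectic manifold of finite volume, say of real dimension $2d$. Let $m$ be the real dimension of $Z^\circ$ and $\kappa$ that of its orbits, so that $m=2d+\kappa$. Let $\mu$ be the Riemannian measure of $Z^\circ$, that is, the $m$-dimensional Hausdorff measure on $Z$. Its image on $M_0$ is the Liouville measure multiplied by the volume of the orbits.

To include isotypic components and half-forms, fix a $G$-equivariant Hermitian holomorphic vector bundle $E$, and give
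$$\HH_k=H^0(M,L^{\otimes k}\otimes E)^G$$
the $L^2$-norm associated to $\Omega^n/n!$. Our standing assumption is:
\begin{equation}\label{standing}
\text{$E$ is the trivial equivariant line bundle, or $m+\kappa=2n$.}
\end{equation}
Thus nothing is assumed in the untwisted case. The second alternative holds as soon as one point of $Z$ has finite stabilizer. Some condition is needed for general $E$, since sections of nonzero weight vanish on $Z$ when $Z$ is a fixed point of a circle action.

Define a self-adjoint operator $A_k$ on $\HH_k$ by
\begin{equation}\label{Ak}
\langle A_ks,s\rangle=2^{-\kappa/2}\,k^{m/2-n}\int_Z|s|^2\,d\mu .
\end{equation}
Its eigenvalues are the squared singular values of the normalized restriction map, and asymptotic unitarity means $\|A_k-1\|\to0$. If $G$ acts freely on $Z^\circ$ and $E=K_M^{1/2}$, then (\ref{Ak}) is, up to a constant, the corrected reduced norm of \cite{hk}.

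\begin{thm}\label{thm:1}
There is $C>0$ such that for every $k\ge1$ and every $s\in\HH_k$
$$C^{-1}\|s\|^2\le k^{m/2-n}\int_Z|s|^2\,d\mu\le C\|s\|^2 .$$
\end{thm}

Let $V_\omega$ be an irreducible representation of $G$ and take $E=M\times V_\omega^*$. Then $H^0(M,L^{\otimes k})_\omega\cong V_\omega\otimes\HH_k$, and by Schur's Lemma the form (\ref{Ak}) on this space is represented by $1\otimes A_k$. The diagonal value of a reproducing kernel at $p$ is the maximum of $|s(p)|^2$ on the unit sphere. Hence we obtain:

\begin{cor}
Suppose that $\omega=0$ or that $m+\kappa=2n$. Then the inequalities of Theorem \ref{thm:1} hold on $H^0(M,L^{\otimes k})_\omega$. If $\{s_j\}$ and $\{t_j\}$ are bases of this space which are orthonormal in $L^2(M)$ and in $L^2(Z,\mu)$ respectively, then
$$C^{-1}\sum_j|s_j(p)|^2\le k^{n-m/2}\sum_j|t_j(p)|^2\le C\sum_j|s_j(p)|^2$$
for all $p\in M$ and $k\ge 1$.
\end{cor}

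Summing over $k$, one sees that restriction maps the invariant Hardy--Sobolev space of order $(2n-m)/4$ on the circle bundle of $L^*$ isomorphically onto the reduced Hardy space. For regular values, results of this type on CR manifolds are due to Hsiao, Ma and Marinescu \cite{hmm}; see also \cite{hhmm}.

Let us now describe the spectrum of $A_k$. For $y\in Z$, let $G_y$ be the stabilizer and put $\kappa_y=\dim G\cdot y$. The \emph{slice} at $y$ is the unitary $G_y$-module
$$N_y=(\g\cdot y\oplus J\g\cdot y)^\perp\subseteq T_yM,$$
and its Kempf--Ness cone is
$$Z_y=\{v\in N_y:\ \Omega(\xi v,v)=0\ \text{ for all }\xi\in\g_y\}.$$
This cone has dimension $m-\kappa_y$, and we let $\mu_y$ be its Hausdorff measure. Let $\mathcal P_{y,k}$ be the space of $G_y$-equivariant holomorphic polynomial maps $N_y\to L_y^{\otimes k}\otimes E_y$, with the Fock norm $\|f\|^2=\int_{N_y}|f|^2e^{-\pi|v|^2}dv$. Define $A_{y,k}$ on $\mathcal P_{y,k}$ by
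\begin{equation}\label{Ay}
\langle A_{y,k}f,f\rangle=2^{-(\kappa-\kappa_y)/2}\int_{Z_y}|f|^2e^{-\pi|v|^2}\,d\mu_y .
\end{equation}
This operator preserves degrees, so it is a direct sum of finite Hermitian matrices. We denote by $\Sigma_k$ the set of all eigenvalues of all the $A_{y,k}$, $y\in Z$.

Since $\Phi(y)=0$, the identity component of $G_y$ acts trivially on $L_y$. There are finitely many orbit types, so $\Sigma_k$ is periodic in $k$.

Finally, let $Z'=\{y\in Z:\kappa_y<\kappa\}$, and let $d'<d$ be the largest complex dimension of a stratum of $Z'/G$.

\begin{thm}\label{thm:2}
Each $\Sigma_k$ is a compact subset of $(0,+\infty)$. For every $\delta>0$ and all sufficiently large $k$ the following hold.

\noindent i) Every eigenvalue of $A_k$ is within $\delta$ of $\Sigma_k$, and every point of $\Sigma_k$ is within $\delta$ of an eigenvalue of $A_k$.

\noindent ii) At most $C_\delta\,k^{d'}$ eigenvalues of $A_k$, counted with multiplicity, lie outside $(1-\delta,1+\delta)$. None does if $Z'=\emptyset$.
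\end{thm}

So the map is almost unitary off a subspace whose dimension is governed by the singular locus. The next theorem says that this subspace is really there.

\begin{thm}\label{thm:3}
Suppose that some point of $Z$ has finite stabilizer, and let $E$ be arbitrary. If $0$ is a regular value of $\Phi$, then $\|A_k-1\|\to0$. If $0$ is not a regular value, there is $\epsilon>0$ such that
$$\|A_k\|\,\|A_k^{-1}\|\ge1+\epsilon$$
for all sufficiently large $k$ with $\HH_k\ne0$.
\end{thm}

The first assertion is the known one. By the second, neither a change of normalizing constant nor a twist by any equivariant bundle restores unitarity at a singular value. For example, for $\mathrm{SU}(2)$ acting on $(\mathbb P^1)^\nu$, with $\nu\geq 3$ and $L=\mathcal O(1,\dots,1)$, the map is asymptotically unitary if and only if $\nu$ is odd.

The closest earlier work in the singular case is that of H.~Li \cite{li}. She applies Laplace's method stratum by stratum and deduces a form of asymptotic unitarity for the half-form corrected map. Laplace's method is not uniform near a smaller stratum, and Theorem \ref{thm:3} shows that, for the inner products above, such a statement cannot hold in operator norm. Scaling limits of equivariant Szeg\"o kernels near a singular point of $\Phi$ have recently been studied by Galasso \cite{ga}. For bounds on operators we need in addition to follow points which approach the singular strata at arbitrary speeds.

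\begin{exmp}
Let $S^1$ rotate both factors of $\mathbb P^1\times\mathbb P^1$. Take $L=\mathcal O(1,1)$, linearized so that $\Phi(M)=[-1,1]$, and let $E$ be either trivial or $K_M^{1/2}$. The action on $Z$ is free except at two fixed points. There the slice is $\C^2$ with weights $\pm1$, the cone is $\{|z|=|w|\}$, and the invariants are the monomials $(zw)^j$. Their squared Fock norms are $\pi^{-2j}j!^2$, while (\ref{Ay}) gives $4\pi^2\int_0^\infty t^{4j+2}e^{-2\pi t^2}dt$. By the duplication formula,
$$\Sigma_k=\{1\}\cup\left\{\frac{\Gamma(j+\frac34)\,\Gamma(j+\frac54)}{j!^2}:\ j\ge0\right\}.$$
The sequence decreases to $1$. Hence $\|A_k\|\to\pi/\sqrt8=1.11\ldots$ and $\|A_k^{-1}\|\to1$, with or without half-forms.
\end{exmp}

\begin{exmp}
The hypothesis of Theorem \ref{thm:3} cannot be dropped. Let $\mathrm{PU}(\nu)$, $\nu\ge2$, act by conjugation on the projective space of complex $\nu\times\nu$ matrices, with $L=\mathcal O(1)$ and $E$ trivial. Then $Z$ consists of the normal matrices, and $Z'\neq\emptyset$. The Gaussian measures on all matrices and on normal matrices give the eigenvalues the same density, proportional to $e^{-\pi|z|^2}\prod_{i<j}|z_i-z_j|^2$. The first statement is Ginibre's formula \cite{gi}, and the second follows by unitary diagonalization. So $A_k$ is a scalar for every $k$, and this scalar tends to $1$ by Theorem \ref{thm:2}.
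\end{exmp}

We finally turn to observables. Here we use the intrinsic Hilbert structure of $M_0$, with no weight and no correction. Let $\mu_0$ be the $G$-invariant measure on $Z$ whose image on $M_0$ is the Liouville measure. Let $\sigma_k:\HH_k\to L^2(Z,\mu_0)$ be restriction, and let $\HH_k^0$ be its image. For trivial $E$ this is the holomorphic quantization of $M_0$. By Theorem \ref{thm:1} the map $\sigma_k$ is injective, so we have a canonical unitary isomorphism
$$U_k=\sigma_k(\sigma_k^*\sigma_k)^{-1/2}:\HH_k\longrightarrow\HH^0_k .$$
A continuous $G$-invariant function $f$ on $M$ defines Toeplitz operators $T_{f,k}$ on $\HH_k$ and $T^0_{f,k}$ on $\HH^0_k$, by multiplication followed by orthogonal projection.

\begin{thm}\label{thm:4}
For every continuous $G$-invariant function $f$,
$$\big\|U_k\,T_{f,k}\,U_k^*-T^0_{f,k}\big\|\longrightarrow0 .$$
If $f$ is Lipschitz, this norm is $O\big(\sqrt{(\log k)/k}\,\big)$.
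\end{thm}

For regular values, much more precise comparisons of Toeplitz operators are proved in \cite{ch} and \cite{mz}.

\bigskip

We do not apply stationary phase on a singular set. Instead we show that every blow-up of the action at scale $k^{-1/2}$ near $Z$, about moving centres, is one of the linear models above. This rests on the normal form of Marle, Guillemin and Sternberg, as used in \cite{sl}. Arguing through limits in this way goes back to Beurling's work on sampling \cite{be} and to the theory of limit operators \cite{rrs}. For Theorem \ref{thm:3} we show that unitarity would make the stationary phase approximation exact on a complex orbit, and we exclude this by Picard--Lefschetz theory. That use of monodromy is modelled on the treatment of Newton's theorem on ovals by Arnold and Vassiliev \cite{va}.

\section{Proof of Theorem \ref{thm:1}.}

\noindent We begin with the geometry. The first lemma is proved by induction, so we state it for a Hamiltonian action of any compact Lie group $G$ on a symplectic manifold $(Y,\Omega)$, not necessarily compact, with an invariant Riemannian metric. We keep the symbols $\Phi$, $Z$, $\mu_0$, and we suppose that all the open strata of $Z/G$ have the same dimension. We write $\xi_Y$ for the vector field induced by $\xi\in\g$, and $\Phi_\xi=\langle\Phi,\xi\rangle$, so that $d\Phi_\xi=\Omega(\xi_Y,\cdot)$.

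Recall the normal form at $x\in Z$ (\cite{sl}, \S2). Let $K=G_x$ and choose a $K$-invariant splitting $\g=\mathfrak k\oplus\q$. Write the symplectic slice as $F\oplus W$, where $K$ acts trivially on $F$ and $W^K=0$. A neighbourhood of $G\cdot x$ is then isomorphic to a neighbourhood of the zero section in $G\times_K(\q^*\oplus F\oplus W)$, with
$$\Phi([g,b,c,w])=\mathrm{Ad}^*_g\big(b+\Phi_W(w)\big).$$
Here $\Phi_W$ is the quadratic moment map of $W$. Its zero set $Z_W$ is a cone, and the reduced space is locally $F\times(Z_W/K)$. The map
$$\chi(a,b,c,w)=[\exp a,b,c,w]$$
is a $K$-equivariant chart. Its differential identifies $T_xY$ with the symplectic direct sum $(\q\oplus\q^*)\oplus F\oplus W$. In this chart
\begin{equation}\label{normal}
Z=\{b=0,\ w\in Z_W\},\qquad \mu_0=\jmath(a)\,da\,dc\,d\mu_{0,W}(w),
\end{equation}
where $\jmath$ is smooth and positive. The measure $\mu_{0,W}$ is the analogue of $\mu_0$ for the action of $K$ on $W$. The open strata of $Z_W/K$ again have a common dimension, so $\mu_{0,W}$ is homogeneous under dilations.

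\begin{lem}\label{lem:blow}
Let $p_j\to x$ in $Y$ and $r_j\to0^+$, and suppose that
\begin{equation}\label{near}
|\Phi_\xi(p_j)|\le C\big(r_j\,|\xi_Y(p_j)|+r_j^2\,|\xi|\big)\qquad(\xi\in\g).
\end{equation}
After passing to a subsequence, and replacing $p_j$ by $g_jp_j$ for suitable $g_j\to e$, there exist a closed subgroup $H\subseteq G_x$, an $H$-invariant isotropic subspace $Q\subseteq T_xY$ of dimension $\dim G/H$, and $H$-equivariant open embeddings $\psi_j:B_j\to Y$ of balls exhausting $T_xY$, with the following properties.

\noindent a) The points $y_j=\psi_j(0)$ have stabilizer $H$ and tend to $x$, and $\psi_j^{-1}(p_j)$ is bounded. In local coordinates centred at $x$, the maps $r_j^{-1}(\psi_j-y_j)$ tend to the identity in $\mathcal C^\infty_{\rm loc}$.

\noindent b) $\psi_j^{-1}(Z)=\CC\cap B_j$, where
$$\CC=\{v\in Q^\Omega:\ \Omega(\xi v,v)=0\text{ for all }\xi\in\h\}.$$

\noindent c) Every $a\in Q$, regarded as a constant vector field, is the limit in $\mathcal C^\infty_{\rm loc}$ of $\psi_j^*(\xi_j)_Y$ for some sequence $\xi_j\to0$ in $\g$.

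\noindent d) $\psi_j^*\mu_0=\rho_j\,\mu_\CC$, where the measure $\mu_\CC$ is independent of $j$, the functions $\rho_j$ are positive, and $\rho_j/\rho_j(0)\to1$ locally uniformly.
\end{lem}

\begin{proof}
By (\ref{near}) we have $x\in Z$. We argue by induction on the dimension of $K=G_x$, and for equal dimensions on its number of components. Moving $p_j$ by elements tending to $e$, we may assume that $p_j=\chi(0,b_j,c_j,w_j)$. Taking $\xi\in\q$ in (\ref{near}) gives $b_j=O(r_j)$. Taking $\xi\in\mathfrak k$ then gives
\begin{equation}\label{nearW}
|\langle\Phi_W(w_j),\xi\rangle|\le C'\big(r_j|\xi w_j|+r_j^2|\xi|\big).
\end{equation}

Suppose first that $w_j=O(r_j)$ along a subsequence. Put $H=K$, $Q=\q$ and
$$\psi_j(a,b,c,w)=\chi(r_ja,\,r_jb,\,c_j+r_jc,\,r_jw).$$
Then a) is clear, b) and d) follow from (\ref{normal}), and c) holds with $\xi_j=r_ja$.

Otherwise $t_j=|w_j|$ satisfies $t_j\to0$ and $r_j/t_j\to0$. We may assume that $w_j/t_j$ converges to a unit vector. Its stabilizer is a proper closed subgroup of $K$, because $W^K=0$. Dividing (\ref{nearW}) by $t_j^2$, we see that the points $w_j/t_j\in W$ satisfy (\ref{near}) with the radii $r_j/t_j$. The inductive hypothesis, applied to the action of $K$ on $W$, provides $H$, $Q'$ and $\psi_j'$. The translations it requires belong to $K$, so they preserve $|b_j|$ and $c_j$. Put $Q=\q\oplus Q'$ and
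$$\psi_j(a,b,c,w)=\chi\big(r_ja,\,r_jb,\,c_j+r_jc,\,t_j\psi'_j(w)\big),$$
on balls whose radii grow slowly enough. Properties a), b) and d) follow from those of $\psi'_j$, from (\ref{normal}), and from the homogeneity of $Z_W$ and $\mu_{0,W}$.

For $a\in\q$, property c) holds as before. For $a\in Q'$, take the sequence $\xi_j\in\mathfrak k$ given by induction. In the chart $\psi_j$, the $W$-component of its vector field tends to $a$. The other components are given by the linear action of $\xi_j$ on $\q\oplus\q^*$, and they tend to zero because $\xi_j\to0$.
\end{proof}

We return to $M$. A finite measure $\lambda$ on $Z$ is \emph{doubling} if
$$0<\lambda(B(y,2t))\le C\lambda(B(y,t))\qquad(y\in Z,\ t>0).$$
All balls are taken in $M$.

\begin{lem}\label{lem:doubling}
The measures $\mu$ and $\mu_0$ are doubling. Moreover,
$$C^{-1}t^m\le\mu(B(y,t))\le Ct^m\qquad(y\in Z,\ 0<t\le1).$$
\end{lem}

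\begin{proof}
Both measures have support $Z$. We recalled that $\mu_0$ is finite. So is $\mu$, since $Z$ is locally diffeomorphic to a real algebraic set of dimension $m$. It therefore suffices to bound the relevant ratios along a subsequence of any sequence $p_j\in Z$, $r_j\to0$.

Here (\ref{near}) holds trivially. Apply Lemma \ref{lem:blow}, and assume that $\psi_j^{-1}(p_j)\to\zeta\in\CC$. For large $j$, both $B(p_j,r_j)$ and $B(p_j,2r_j)$ lie between $\psi_j(B(\zeta,\frac12))$ and $\psi_j(B(\zeta,3))$. By a) and b),
\begin{equation}\label{hausdorff}
r_j^{-m}\psi_j^*\mu=(1+o(1))\cdot(\text{Hausdorff measure of }\CC)
\end{equation}
uniformly on compact sets. The Hausdorff measure of $\CC$ and the measure $\mu_\CC$ are locally finite with support $\CC$, because they are locally comparable to pull-backs of $\mu$ and $\mu_0$. The claims follow from (\ref{hausdorff}) and d).
\end{proof}

The next lemma is the only place where (\ref{standing}) is used.

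\begin{lem}\label{lem:unique}
An element of $\HH_k$, $k\ge1$, which vanishes on $Z$ is zero. Likewise, for $y\in Z$, an entire $G_y$-equivariant map $f:N_y\to L_y^{\otimes k}\otimes E_y$ which vanishes on $Z_y$ is zero.
\end{lem}

\begin{proof}
By Kostant's formula \cite{gs}, an invariant section of $L^{\otimes k}\otimes E$ satisfies
\begin{equation}\label{kostant}
\nabla_{\xi_M}s=(2\pi ik\,\Phi_\xi+\varepsilon_\xi)\,s,
\end{equation}
where $\varepsilon_\xi$ is a smooth endomorphism of $E$, linear in $\xi$.

Suppose that $E$ is trivial, so that $\varepsilon_\xi=0$. If $s\neq0$ is holomorphic, then $\nabla s=0$ at a maximum of $|s|$. By (\ref{kostant}) that point lies in $Z$. The map $f$ is invariant under the complexification of the identity component of $G_y$. Each orbit closure of this group contains a vector of minimal length, and such a vector lies in $Z_y$. Hence $f=0$.

Suppose next that $m+\kappa=2n$. For $p\in Z^\circ$, a dimension count gives $T_pZ^\circ=\ker d_p\Phi=(J\g\cdot p)^\perp$. This space contains $\g\cdot p$, so it spans $T_pM$ over $\C$. A holomorphic function vanishing on such a submanifold is zero. The same argument applies to $Z_y$ at a vector $v$ corresponding to a point of $Z^\circ$ under the normal form. Indeed, there $\dim G_y\cdot v=\kappa-\kappa_y$, and
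$$\dim Z_y=m-\kappa_y=\dim_\R N_y-\dim G_y\cdot v .\qedhere$$
\end{proof}

From now on $r=k^{-1/2}$ and $\varrho(p,p')=1+\dist(p,p')/r$. Let $\Pi_k$ be the kernel of the orthogonal projector onto $H^0(M,L^{\otimes k}\otimes E)$. We use two standard facts about it (\cite{sz}, \cite{dlm}, \cite{mm}, Chapter 4). First, for every $l$,
\begin{equation}\label{decay}
|\Pi_k(p,p')|+r\,|\nabla_p\Pi_k(p,p')|\le C_l\,k^n\varrho(p,p')^{-l}.
\end{equation}
Second, in normal coordinates and in the trivialization by radial parallel transport,
\begin{equation}\label{scaling}
k^{-n}\Pi_k(rz,r\zeta)\longrightarrow\Pi_\infty(z,\zeta)=e^{\pi\langle z,\zeta\rangle-\frac\pi2|z|^2-\frac\pi2|\zeta|^2}\,\mathrm{id}.
\end{equation}
The convergence is locally uniform in $(z,\zeta)$ and uniform in the centre of the coordinates.

Fix a $G$-invariant doubling measure $\lambda$ on $Z$, and put
$$w(p)=\lambda\big(B(p,\,r+2\,\dist(p,Z))\big)\qquad(p\in M).$$
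The ball in this formula contains the ball of radius $r+\dist(p,Z)$ about a point of $Z$ nearest to $p$. Doubling therefore gives $C$ and $D\geq m$, independent of $k$, such that
\begin{equation}\label{temperate}
w(p')\le C\varrho(p,p')^Dw(p),\qquad\lambda(B(p,t))\le C(1+t/r)^Dw(p).
\end{equation}
For a holomorphic section $s$, define $s^*\ge0$ by
$$s^*(p)^2=k^n\int_M\varrho(p,p')^{-D-2n-1}\,|s(p')|^2\,dp'.$$
The reproducing formula, (\ref{decay}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{pointwise}
|s(p')|+r|\nabla s(p')|\le C\,s^*(p')\le C\varrho(p,p')^{D+2n+1}s^*(p).
\end{equation}
By (\ref{temperate}) and Fubini's Theorem,
\begin{equation}\label{schur}
\int_Z(s^*)^2d\lambda+k^n\int_M(s^*)^2w\le C\,k^n\int_M|s|^2w .
\end{equation}

We now take limits of invariant sections. Given an isotropic subspace $Q\subseteq T_xM$, put $N=(Q\oplus JQ)^\perp$. Write $z\in T_xM$ as $z'+v$, with $z'\in Q\oplus JQ$ and $v\in N$. Let $z'\cdot z'$ be the complex quadratic form which extends the Euclidean one on $Q$. To an entire map $f$ on $N$ we associate
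$$u_f(z)=f(v)\,e^{\frac\pi2z'\cdot z'-\frac\pi2|z|^2}.$$
In the charts of Lemma \ref{lem:blow} we always trivialize bundles by parallel transport along the rays from the origin. This trivialization is $H$-equivariant.

\begin{lem}\label{lem:limit}
Let $k_j\to\infty$, $s_j\in\HH_{k_j}$ and $p_j\in M$ satisfy $|s_j(p_j)|=1$ and $s_j^*(p_j)\le C$. Then, along a subsequence, Lemma \ref{lem:blow} applies with $r_j=k_j^{-1/2}$, and the following hold.

\noindent i) As unitary $H$-modules, $N_{y_j}\cong N$, and the fibres $L_{y_j}^{\otimes k_j}\otimes E_{y_j}$ are isomorphic to a fixed module $\mathcal E$. Moreover $\CC=Q\times Z_{y_j}$ under the first identification.

\noindent ii) $\psi_j^*s_j\to u_f$ in $\mathcal C^\infty_{\rm loc}$, where $f:N\to\mathcal E$ is entire, $H$-equivariant and nonzero, and $u_f$ has polynomial growth.
\end{lem}

\begin{proof}
By (\ref{pointwise}) we have $|\nabla s_j(p_j)|\le C/r_j$, so (\ref{kostant}) implies (\ref{near}). The hypotheses are unaffected by translating $p_j$, and Lemma \ref{lem:blow} applies.

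By a), the K\"ahler structures $\psi_j^*(k_j\Omega,J)$ converge to the flat one on $T_xM$. By c) and a dimension count, the tangent spaces to the orbits at $y_j$ converge to $Q$. So the characters of the $H$-modules $N_{y_j}$, $L_{y_j}$, $E_{y_j}$ converge to those of $N$, $L_x$, $E_x$, and are eventually equal to them. Taking the $k_j$ in a single residue class, and noting that $Q^\Omega=Q\oplus N$, we obtain i).

The curvatures of the pulled-back connections converge to $-2\pi i\Omega_x$. Hence the connections converge to $\nabla=d-i\pi\,\Omega_x(z,dz)$. The holomorphic sections for this connection are the products of entire maps with $e^{-\pi|z|^2/2}$. By (\ref{pointwise}) and elliptic estimates, a subsequence of $\psi_j^*s_j$ converges to such a section $u$. It is $H$-equivariant and has polynomial growth. It is nonzero because $\psi_j^{-1}(p_j)$ is bounded.

Let $a\in Q$, and let $\xi_j$ be as in c). The function $k_j\Phi_{\xi_j}\circ\psi_j$ vanishes at $0$, and its differential tends to $\Omega_x(a,\cdot)$. Also $\varepsilon_{\xi_j}\to0$. In the limit, (\ref{kostant}) becomes
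\begin{equation}\label{transport}
\nabla_au=2\pi i\,\Omega_x(a,z)\,u\qquad(a\in Q).
\end{equation}
The scalar function $u_1$ solves (\ref{transport}). So $u/u_1$ is entire and constant along $Q$, and hence depends on $v$ alone.
\end{proof}

\begin{prop}\label{prop:sampling}
For every $G$-invariant doubling measure $\lambda$ on $Z$ there is $C$ such that
$$C^{-1}k^n\int_M|s|^2w\le\int_Z|s|^2d\lambda\le C\,k^n\int_M|s|^2w\qquad(k\ge1,\ s\in\HH_k).$$
\end{prop}

\begin{proof}
The upper bound follows from (\ref{pointwise}) and (\ref{schur}). For the lower bound, we claim that for every $\epsilon>0$ there is $R$ such that
\begin{equation}\label{local}
|s(p)|^2\le\frac R{w(p)}\int_{B(p,Rr)}|s|^2d\lambda+\epsilon\,s^*(p)^2
\end{equation}
for all $k\ge R$, $s\in\HH_k$ and $p\in M$.

If not, there are $k_j\ge j$, $s_j$ and $p_j$ with $|s_j(p_j)|=1$, $s_j^*(p_j)^2\le1/\epsilon$ and
\begin{equation}\label{small}
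\int_{B(p_j,\,jr_j)}|s_j|^2d\lambda\le w(p_j)/j .
\end{equation}
Let $u_f$ be the limit given by Lemma \ref{lem:limit}. By Lemma \ref{lem:unique} there is $\zeta\in\CC$ with $u_f(\zeta)\ne0$. So for some $c>0$ and all large $j$ we have $|s_j|\ge c$ on $B(\psi_j(\zeta),cr_j)$. This ball is centred on $Z$, at distance $O(r_j)$ from $p_j$. By doubling, its measure is at least a fixed multiple of $w(p_j)$. This contradicts (\ref{small}) and proves the claim.

Now multiply (\ref{local}) by $k^nw(p)$ and integrate over $M$. The first term on the right contributes at most $C_R\int_Z|s|^2d\lambda$. By (\ref{schur}), the second is absorbed into the left side if $\epsilon$ is small. The finitely many $k<R$ are covered by Lemma \ref{lem:unique}.
\end{proof}

To prove Theorem \ref{thm:1}, take $\lambda=\mu$. By Lemma \ref{lem:doubling} we have $w\ge C^{-1}r^m$, and Proposition \ref{prop:sampling} gives the lower bound. The same lemma gives
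\begin{equation}\label{carleson}
\int_Z\varrho(p,p')^{-l}\,d\mu(p')\le C_l\,r^m\qquad(p\in M,\ l>m).
\end{equation}
Hence $\int_Z|s|^2d\mu\le C\int_Z(s^*)^2d\mu\le Ck^nr^m\|s\|^2$, which is the upper bound.

\section{Proof of Theorem \ref{thm:2}.}

\noindent We keep $\lambda=\mu$. Since $\mu$ is $G$-invariant,
\begin{equation}\label{kernelA}
A_ks(p)=2^{-\kappa/2}k^{m/2-n}\int_Z\Pi_k(p,p')\,s(p')\,d\mu(p')\qquad(s\in\HH_k).
\end{equation}
Similarly,
\begin{equation}\label{kernelAy}
A_{y,k}f(v)=2^{-(\kappa-\kappa_y)/2}\int_{Z_y}e^{\pi\langle v,\zeta\rangle}f(\zeta)\,e^{-\pi|\zeta|^2}d\mu_y(\zeta).
\end{equation}
The latter formula makes sense for any entire $f$ such that $u_f$ has polynomial growth.

Let $\psi_j$ be charts as in Lemma \ref{lem:limit} i). Suppose that invariant holomorphic sections $s_j$ satisfy $|s_j|\le C\varrho(y_j,\cdot)^C$ and $\psi_j^*s_j\to u_f$ locally uniformly. We claim that
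\begin{equation}\label{limitA}
\psi_j^*(A_{k_j}s_j)\longrightarrow 2^{-\kappa/2}\int_\CC\Pi_\infty(\cdot,\zeta)\,u_f(\zeta)\,d\zeta=u_{Af}
\end{equation}
locally uniformly, where $A$ is the common model of the $A_{y_j,k_j}$.

Indeed, by a) the charts $\psi_j$ and their trivializations differ from rescaled normal ones by maps tending to the identity. So (\ref{scaling}) holds in them. On bounded sets we pass to the limit in (\ref{kernelA}) by (\ref{hausdorff}). The tails are uniformly small by (\ref{decay}) and (\ref{carleson}). Finally, the equality in (\ref{limitA}) follows from $\CC=Q\times Z_{y_j}$ and
$$\int_Qe^{\pi z'\cdot a-\frac\pi2|a|^2}\,da=2^{\dim Q/2}\,e^{\frac\pi2z'\cdot z'}.$$

\begin{lem}\label{lem:upper}
Let $k_j\to\infty$ and $A_{k_j}s_j=\tau_js_j$, with $\tau_j\to\tau$. Suppose that $|s_j(p_j)|=1$ and $s_j^*(p_j)\le C$. Then, along a subsequence, there are $y_j\in Z$ with $\dist(p_j,y_j)=O(r_j)$ such that $\tau$ is an eigenvalue of $A_{y_j,k_j}$.
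\end{lem}

\begin{proof}
Lemma \ref{lem:limit} and (\ref{limitA}) give a nonzero entire equivariant $f$ with $Af=\tau f$. The operator (\ref{kernelAy}) commutes with the scalar action of $S^1$ on the slice. Hence every homogeneous component of $f$ satisfies the same equation, and one of them is nonzero.
\end{proof}

\begin{lem}\label{lem:lower}
Fix $y\in Z$, and let $k\to\infty$ in a residue class on which the $G_y$-module $L_y^{\otimes k}$ is constant. If $\tau$ is an eigenvalue of $A_{y,k}$, then its distance from the spectrum of $A_k$ tends to zero.
\end{lem}

\begin{proof}
Let $f$ be a polynomial eigenvector. Use the charts $\psi_k(z)=\chi(rz)$ of Lemma \ref{lem:blow} for the constant sequence $y$, so that $Q=\g\cdot y$. The image of $JQ\oplus N_y$ is a $G_y$-invariant transversal to the orbit. On $JQ\oplus N_y$ the function $u_f$ has Gaussian decay.

Multiply $u_f\circ\psi_k^{-1}$ on this transversal by a fixed $G_y$-invariant cutoff equal to $1$ near $y$. Extend the result to a smooth $G$-invariant section $t_k$. Then for every $l$
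\begin{equation}\label{tube}
|t_k(p)|\le C_l\big(1+\dist(p,G\cdot y)/r\big)^{-l}.
\end{equation}
Along the flow of $ra$, $a\in\q$, the section $t_k$ satisfies (\ref{kostant}). In the chart $\psi_k$ these ordinary differential equations converge to (\ref{transport}). Therefore $\psi_k^*t_k\to u_f$ locally uniformly.

Put $s_k=\Pi_kt_k\in\HH_k$. By (\ref{decay}) and (\ref{carleson}), both $s_k$ and $A_ks_k$ satisfy (\ref{tube}). Since $\Pi_\infty$ reproduces $u_f$, we have $\psi_k^*s_k\to u_f$. By (\ref{limitA}), $\psi_k^*A_ks_k\to\tau u_f$. The pointwise norms of all these sections are $G$-invariant. Dominated convergence on the transversal, which has real dimension $2n-\kappa_y$, now gives
$$\|s_k\|^2\ge c\,r^{2n-\kappa_y},\qquad\|(A_k-\tau)s_k\|^2=o(r^{2n-\kappa_y}).\qedhere$$
\end{proof}

Let $k$ run through a residue class on which all the modules $L_y^{\otimes k}$ are constant, and write $\Sigma$ for $\Sigma_k$. At a point where $|s|$ is maximal we have $s^*\le C|s|$. So by Lemma \ref{lem:upper}, every limit of eigenvalues along a subsequence belongs to $\Sigma$. By Lemma \ref{lem:lower}, every point of $\Sigma$ is a limit of eigenvalues along the whole class.

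Thus $\Sigma$ is both the upper and the lower limit of the spectra, and in particular it is closed. By Theorem \ref{thm:1} the spectra lie in a fixed compact subset of $(0,+\infty)$. This proves the compactness of $\Sigma$, and i).

For ii), we first note that
\begin{equation}\label{identity}
A_{y,k}=1\qquad(y\in Z\setminus Z').
\end{equation}
Indeed, for such $y$ the normal form shows that the $G_y$-orbits in $Z_y$ are finite. So $Z_y$ is the linear subspace fixed by the identity component of $G_y$. By Lemma \ref{lem:unique}, each $f\in\mathcal P_{y,k}$ equals its composition with the orthogonal projection onto $Z_y$. This gives (\ref{identity}), and settles the case $Z'=\emptyset$.

Fix $\delta$ and $\epsilon>0$. By Lemma \ref{lem:upper} and (\ref{identity}), there is $R$ with the following property. If $k\ge R$ and $s$ is an eigenvector whose eigenvalue lies outside $(1-\delta,1+\delta)$, then
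$$|s(p)|\le\epsilon\,s^*(p)\qquad\text{whenever }\dist(p,Z')\ge Rr .$$
Since $\int_M(s^*)^2\le C\|s\|^2$, we may choose $\epsilon$ so that half the mass of $s$ lies within distance $Rr$ of $Z'$. Let $\nu_k=\sum|s_i|^2$ for an orthonormal eigenbasis $\{s_i\}$ of $\HH_k$. The number of eigenvalues to be counted is then at most
\begin{equation}\label{count}
2\int_{\dist(p,Z')<Rr}\nu_k(p)\,dp .
\end{equation}

Averaging $\Pi_k$ over $G$ gives $\nu_k(p)\le C\int_G|\Pi_k(gp,p)|\,dg$. Hence, for $p\in B(y,(R+1)r)$,
$$\nu_k(p)\le C_R\,k^n\int_G\varrho(gy,p)^{-2n-1}dg .$$
Both sides are $G$-invariant, and the right side has bounded integral over $M$. So each tube $G\cdot B(y,(R+1)r)$ contributes at most $C_R$ to (\ref{count}).

It remains to cover $Z'$ by $O(r^{-2d'})$ tubes $G\cdot B(y,r)$. In a normal form chart, $Z'$ meets the slice in a bounded $K$-invariant semialgebraic set. Its $K$-orbits have a semialgebraic set of representatives (\cite{vd}, Chapter 6), of dimension at most $2d'$. A bounded semialgebraic set of that dimension is covered by $O(r^{-2d'})$ balls of radius $r$ (\cite{yc}, Chapter 5). Finitely many charts suffice, and ii) follows.

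\section{Proof of Theorem \ref{thm:3}.}

\noindent Under the hypothesis, $\kappa=\dim G$ and $m+\kappa=2n$. The value $0$ is regular precisely when $Z'=\emptyset$, so the first assertion is contained in Theorem \ref{thm:2}.

Suppose that $0\ne s\in\HH_k$, and let $y\in Z$. The lowest order Taylor term of $s$ at $y$ is a nonzero $G_y$-equivariant holomorphic polynomial on $T_yM$. By (\ref{kostant}) it is constant along $\g\cdot y$, and therefore along $J\g\cdot y$. Hence $\mathcal P_{y,k}\ne0$ for every $y\in Z$. In particular $1\in\Sigma_k$, by (\ref{identity}). By Theorem \ref{thm:2} and the periodicity of $\Sigma_k$, it now suffices to prove:

\begin{prop}\label{prop:notone}
If $\dim G_y>0$ and $\mathcal P_{y,k}\ne0$, then $A_{y,k}\ne1$.
\end{prop}

We first establish a topological obstruction. Let $\ell$ be a holomorphic function on an $h$-dimensional complex manifold, with a nondegenerate critical point of critical value $c$. Let $\eta$ be a holomorphic $h$-form. Choose coordinates in which $\ell=c+\sum\zeta_i^2$. Integration over a small real ball gives
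\begin{equation}\label{laplace}
\int e^{-t\ell}\eta\sim e^{-tc}\,t^{-h/2}\sum_{j\ge0}b_j\,t^{-j}\qquad(t\to+\infty).
\end{equation}
Up to a common sign, the $b_j$ are independent of the coordinates, and they depend holomorphically on parameters. Let $\Delta(u)$ be the \emph{thimble}, that is, the real unit ball multiplied by $\sqrt{u-c}$. Expanding $\eta$ in a power series, we find for $u$ near $c$
\begin{equation}\label{thimble}
\int_{\Delta(u)}\eta=\sum_{j\ge0}\frac{b_j\,(u-c)^{h/2+j}}{\Gamma(h/2+j+1)} .
\end{equation}
We call the critical point \emph{exact} if $b_0\ne0$ and $b_j=0$ for all $j\ge1$.

\begin{lem}\label{lem:PL}
Let $O$ be a smooth connected closed algebraic subvariety of dimension $h\ge1$ in a complex vector space $N$. Let $\eta_\ell$ be an algebraic $h$-form on $O$, depending polynomially on $\ell\in N^*$. Suppose that for all $\ell$ in a nonempty open set, $\ell|_O$ has a nondegenerate critical point which depends holomorphically on $\ell$ and is exact for $\eta_\ell$. Then every nonzero class in $H_h(O,\mathbb Q)$ has nonzero self-intersection number.
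\end{lem}

\begin{proof}
The pairs $(z,\ell)$ such that $z$ is a critical point of $\ell|_O$ form the conormal bundle of $O$. This is an irreducible variety of dimension $\dim N$. The nondegenerate pairs form a nonempty Zariski open subset, on which the $b_j^2$ are regular functions. So $b_j$ vanishes identically there for $j\ge1$, while $b_0$ does not.

It follows that for generic $\ell$ \emph{all} the critical points $z_i$ are nondegenerate and exact. Their critical values $c_i$ are distinct, since the differential of $c_i$ as a function of $\ell$ is $z_i$.

Choose a Whitney stratification of the projective closure of $O$ in which $O$ is a stratum. For generic $\ell$, the hyperplane $\{\ell=0\}$ of $\mathbb P(N)$ is transversal to all the strata at infinity. By Thom's isotopy lemma, $\ell:O\to\C$ is then a locally trivial fibration near infinity. Fix such an $\ell$, and write $\eta=\eta_\ell$ and $O_u=O\cap\{\ell=u\}$.

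We use the following facts of Picard--Lefschetz theory (\cite{la}, \cite{agv}, \cite{va}). A path from a regular value $u$ to $c_i$, avoiding the other critical values, determines a thimble $\Delta_i\in H_h(O,O_u)$ and a vanishing cycle $\delta_i=\partial\Delta_i$. Given such a path to $c_j$, the associated simple loop around $c_j$ acts on $H_h(O,O_u)$ by
\begin{equation}\label{PL}
\Delta\longmapsto\Delta\pm(\partial\Delta\cdot\delta_j)\,\Delta_j .
\end{equation}
For a system of simple paths to the $c_i$ which meet only at $u$, the thimbles form a basis of $H_h(O,O_u)$. Finally, $H_h(O_u)=0$ because $O_u$ is smooth and affine of dimension $h-1$. So $H_h(O)$ injects into $H_h(O,O_u)$.

The form $\eta$ is closed and vanishes on $O_u$. Its integral over a continuously varying relative class is therefore well defined, and it is holomorphic in $u$. By exactness, (\ref{thimble}) and analytic continuation,
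$$\int_{\Delta_i}\eta=\beta_i\,(u-c_i)^{h/2},\qquad\beta_i\ne0 .$$
This function is unchanged along a simple loop around $c_j$ if $j\ne i$. Integrating $\eta$ over (\ref{PL}), and using $\int_{\Delta_j}\eta\neq0$, we obtain
\begin{equation}\label{orthogonal}
\delta_i\cdot\delta_j=0\qquad(i\ne j),
\end{equation}
whatever the regular value and the two paths.

Now let $0\ne\gamma\in H_h(O,\mathbb Q)$. Choose a generic $u$ far from the critical values, and join it to them by segments. Then $\gamma$ is represented by $\sum n_i\Delta_i$ plus a chain in $O_u$, with rational $n_i$ not all zero. Move $u$ to a nearby point $u'$, chosen so that all the $c_i$ lie on one side of the line through $u$ and $u'$. This gives a second representative, namely $\sum n_i\Delta'_i$ plus a chain in $O_{u'}$.

Neither chain in a fibre meets the other representative. A crossing of $[u,c_i]$ with $[u',c_j]$, $i\ne j$, contributes $\pm n_in_j\,\delta_i\cdot\delta_j$ to the intersection number, and this is zero by (\ref{orthogonal}). The thimbles $\Delta_i$ and $\Delta'_i$ meet only at $z_i$. In suitable Morse coordinates they are $\R^h$ and $e^{\sqrt{-1}\,\phi_i}\R^h$ there, oriented compatibly by the rotation. The angles $\phi_i$ are small, nonzero, and all of the same sign. So these intersections are transversal, with a sign independent of $i$. Therefore
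$$\gamma\cdot\gamma=\pm\sum_i n_i^2\ne0 .\qedhere$$
\end{proof}

\noindent\textit{Proof of Proposition \ref{prop:notone}.}
Write $H=G_y$, $h=\dim H$ and $N=N_y$. Let $K$ be the identity component of $H$, let $\tilde H$ and $\tilde K$ be the complexifications, and put $P=\exp(i\h)$. We identify $\tilde H/H$ with $P$ by $gH\mapsto gg^*$. Let $dp$ be a bi-invariant algebraic volume form on $\tilde K$. Suitably normalized, it restricts to the $\tilde H$-invariant measure on $P$.

Let $Z^s\subset Z_y$ be the set of vectors with finite stabilizer. It is a smooth cone. By the normal form and the density of $Z^\circ$, it is dense and of full measure in $Z_y$. By the Kempf--Ness theorem \cite{kn}, each $v\in Z^s$ has a closed $\tilde H$-orbit, has minimal length on it, and has the same stabilizer in $\tilde H$ as in $H$. Moreover, $(p,v)\mapsto p^{1/2}v$ is a diffeomorphism of $P\times Z^s$ onto the Zariski open set of stable vectors. An element $g\in\tilde H$ multiplies Lebesgue measure by $|\det_Ng|^2$. So in these coordinates Lebesgue measure is $\det_N(p)\,dp\,d\beta(v)$, where $\beta$ is a smooth, positive, homogeneous, $H\times S^1$-invariant measure on $Z^s$.

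Suppose that $A_{y,k}=1$, and fix a nonzero homogeneous $f\in\mathcal P_{y,k}$. For $v\in Z^s$ put
$$I(v)=\int_P\langle f(pv),f(v)\rangle\,e^{-\pi\langle pv,v\rangle}\,{\det}_N(p)\,dp .$$
If $\theta$ is an $H$-invariant polynomial, then $\theta f\in\mathcal P_{y,k}$. Comparing its two norms gives
\begin{equation}\label{equalnorms}
\int_{Z^s}|\theta|^2\,I\,d\beta=\int_{Z^s}|\theta|^2\,e^{-\pi|v|^2}\,b\,d\beta,
\end{equation}
where $b$ is defined by $b\,d\beta=2^{-h/2}|f|^2d\mu_y$.

The function $p\mapsto\langle pv,v\rangle$ has a unique minimum on $P$, at the identity. This minimum is nondegenerate, and the function grows exponentially in $|\log p|$. By Laplace's method,
$$e^{\pi|v|^2}I(v)\sim b_0(v)+b_1(v)+\cdots\qquad(|v|\to\infty),$$
locally uniformly in the direction of $v$. Here $b_j$ is real, smooth, $H\times S^1$-invariant, and homogeneous of degree $2\deg f-h-2j$. The function $b$ has the same degree as $b_0$.

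\begin{lem}\label{lem:exact}
We have $b_0=b$, and $b_j=0$ for all $j\ge1$.
\end{lem}

\begin{proof}
Otherwise, choose a unit vector $v_0\in Z^s$ at which the first nonzero term of $(b_0-b)+b_1+\cdots$ does not vanish. There are then $R>0$ and an $H\times S^1$-invariant neighbourhood $U$ of $v_0$, relatively compact in the unit sphere of $Z^s$, with the following property. On
$$\Gamma=\{tv:\ v\in U,\ t\ge R\},$$
the function $e^{\pi|v|^2}I-b$ has constant sign and absolute value at least $|v|^{-C}$.

Consider the invariant polynomials $\theta_l(v)=\int_H\langle v,gv_0\rangle^l\,dg$. On the unit vectors of $Z_y$ outside $U$ they decay exponentially in $l$, uniformly. At $v_0$ we use
$$\langle v_0,\exp(\xi)v_0\rangle=1-\tfrac12|\xi v_0|^2+O(|\xi|^3)\qquad(\xi\in\h).$$
Since $\xi\mapsto\xi v_0$ is injective, the stabilizer of the line $\C v_0$ is finite. If $l$ runs through the multiples of its order, Laplace's method gives $\theta_l(v_0)\sim c\,l^{-h/2}$ with $c>0$.

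A suitable multiple $\theta$ of one of the $\theta_l$ therefore satisfies $|\theta(v_0)|>2$, and $|\theta|\le1$ on the unit vectors of $Z_y$ outside $U$. Apply (\ref{equalnorms}) to $\theta^j$, and put $M_j=\pi^{-lj}(lj)!$.

The contribution of $\Gamma$ to the difference of the two sides has absolute value at least $4^jj^{-C}M_j$ for large $j$. Off $\Gamma$ we have $|\theta(v)|\le\max(C,|v|^l)$. This bound persists on the $\tilde H$-orbit of $v$, because $\theta$ is invariant and $v$ has minimal length. Reading the two sides of (\ref{equalnorms}) back as Gaussian integrals over $N$ and $Z_y$, we see that the complement of $\Gamma$ contributes $O(j^CM_j)$ to each. For large $j$ this is a contradiction.
\end{proof}

Choose $v_0\in Z^s$ of principal orbit type with $f(v_0)\ne0$, as we may by Lemma \ref{lem:unique}. For $(z,w)$ near $(v_0,v_0)$, the function $p\mapsto\pi\langle pz,w\rangle$ on $\tilde K$ has a nondegenerate critical point near the identity. Let $b_j(z,w)$ be the coefficients (\ref{laplace}) at this point for the form
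$$\langle f(pz),f(w)\rangle\,{\det}_N(p)\,dp .$$
They are holomorphic in $z$ and antiholomorphic in $w$, and $b_0(v_0,v_0)\ne0$.

By Lemma \ref{lem:exact}, $b_j(v,v)=0$ for $j\ge1$ and $v\in Z^s$ near $v_0$. Every $z$ near $v_0$ is of the form $gv$, with $v\in Z^s$ and $g\in\tilde K$ near the identity. The substitution $p\mapsto g^*pg$ shows that $b_j(z,z)$ is a multiple of $b_j(v,v)$. Thus $b_j$ vanishes on the diagonal, and therefore identically, for every $j\ge1$.

Now fix $z=v_0$, and consider the closed orbit $O=\tilde K\cdot v_0\cong\tilde K/S$, where $S\subset K$ is finite. The group $S$ acts trivially on $(\tilde{\mathfrak k}\cdot v_0)^\perp$, because $v_0$ is principal. It acts on $\tilde{\mathfrak k}\cdot v_0$ by the adjoint representation, which has determinant $1$. Hence $\det_N$ is trivial on $S$, and the form above descends to an algebraic form on $O$. It depends polynomially on $\ell=\pi\langle\cdot,w\rangle$. The hypotheses of Lemma \ref{lem:PL} are therefore satisfied.

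On the other hand, the polar decomposition gives $O\cong P\times(K/S)$, and $K/S$ is a compact oriented manifold of dimension $h$. Its fundamental class is nonzero in $H_h(O,\mathbb Q)$. Since $\dim P=h>0$, it can be moved off itself, so its self-intersection number is zero. This contradicts Lemma \ref{lem:PL}, and proves Proposition \ref{prop:notone} and Theorem \ref{thm:3}.

\section{Proof of Theorem \ref{thm:4}.}

\noindent Both Toeplitz operators have norm at most $\sup|f|$. By uniform approximation and linearity, we may thus assume that $f$ is real, invariant and Lipschitz. We take $k\ge2$ and drop it from the notation. We use Proposition \ref{prop:sampling} with $\lambda=\mu_0$, which is doubling by Lemma \ref{lem:doubling}.

For $s\in\HH_k$, the estimate (\ref{decay}) gives
$$|T_fs(p)-f(p)s(p)|=\left|\int_M\Pi_k(p,p')\big(f(p')-f(p)\big)s(p')\,dp'\right|\le C\,r\,s^*(p).$$
By (\ref{schur}) and Proposition \ref{prop:sampling}, we have $\int_Z(s^*)^2d\mu_0\le C\|\sigma s\|^2$. Projecting onto $\HH^0_k$, we obtain
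$$\|\sigma T_f\sigma^{-1}-T_f^0\|\le Cr .$$
Writing $B=(\sigma^*\sigma)^{1/2}$, so that $\sigma=UB$, this becomes
\begin{equation}\label{conj}
\|BT_fB^{-1}-U^*T_f^0U\|\le Cr .
\end{equation}
Subtracting the adjoint, we see that $X=BT_fB^{-1}-B^{-1}T_fB$ has norm $O(r)$.

Work in an orthonormal eigenbasis of $B$, with eigenvalues $e^{t_a}$. Then
$$(BT_fB^{-1}-T_f)_{ab}=\phi(t_a-t_b)\,X_{ab},\qquad\phi(t)=\frac{e^t-1}{e^t-e^{-t}}=\frac1{1+e^{-t}} .$$
By (\ref{temperate}) we have $\max w\le Ck^{D/2}\min w$. So Proposition \ref{prop:sampling} shows that $|t_a-t_b|\le C\log k$ for all $a,b$.

Multiply $\phi$ by a cutoff equal to $1$ on this range. We obtain a function whose norm in the Sobolev space $H^1(\R)$ is $O(\sqrt{\log k})$. It can therefore be written as $\int e^{it\tau}\hat\phi(\tau)\,d\tau$, with $\|\hat\phi\|_{L^1}=O(\sqrt{\log k})$. Consequently
$$BT_fB^{-1}-T_f=\int_\R\hat\phi(\tau)\,B^{i\tau}XB^{-i\tau}\,d\tau$$
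has norm $O(r\sqrt{\log k})$. Together with (\ref{conj}), this proves the theorem.

\end{document}
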